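\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{braket}
\usepackage{cite}
\usepackage{booktabs}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\RMSE}{\mathrm{RMSE}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\edip}{\eta_{\mathrm{dip}}}
\newcommand{\ebr}{\eta_{\mathrm{br}}}
\newcommand{\eprop}{\eta_{\mathrm{prop}}}

\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Quantum-Limited LO-Free Phase and Amplitude Recovery with a Sideband-Resonant DC-Stark Rydberg Receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a DC-biased Rydberg receiver with no RF local oscillator (LO) can recover the amplitude and phase of a weak RF signal at the quantum limit set by Rydberg decay. Suppose that on average $n_R$ atoms occupy a Rydberg pair that decays at rate $\Gamma$ to a common level. We prove that any receiver driving this pair in the rotating-wave regime for a time $T$ estimates the complex signal Rabi frequency with mean-square error at least $\Gamma/(2n_RT)$, whatever LO, control, entanglement, or measurement it uses. We then solve the DC-Stark receiver of Katkov and Zlatanov in closed form for a weak probe, including optical propagation, shot noise, and the counter-rotating and permanent-dipole terms. At their laser tuning, the readout efficiency falls as the inverse square of the carrier frequency for every mixing angle. Detuning the two lasers oppositely by the carrier frequency removes this penalty. At large carrier frequency the efficiency then approaches $0.81$ in a single pass and unity with optical recirculation, and two cells with mirrored tunings attain the lower bound. Explicit bounds control the errors caused by finite signal strength and by arbitrary bias profiles. In a 10~GHz example, the error variance falls by at least 38~dB at equal $n_R$ and by at least 22~dB at equal probe power. The attainability results assume stationary atoms without pure dephasing.
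\end{abstract}

\section{Introduction}

Rydberg atoms read out through ladder electromagnetically induced transparency (EIT) are sensitive detectors of radio-frequency fields \cite{Sedlacek}. A coherent receiver must extract both the amplitude $A_S$ and the phase $\Phi_S$ of a field
\begin{equation}
\mathbf{E}_S(t)=A_S\cos(\omega_S t+\Phi_S)\,\mathbf{e}_S
\label{eq:signal}
\end{equation}
with known carrier frequency $\omega_S$. We ask how accurately this can be done, and whether the best accuracy requires an RF local oscillator (LO) at the atoms.

Most phase-sensitive Rydberg receivers use such an LO \cite{Simons,Jing}. Their sensitivity has been brought close to the standard quantum limit with cold atoms \cite{TuSQL}, and their shot noise and link budget have recently been modeled in detail \cite{Peng,Rosser}. Meyer \emph{et al.} found that absorption keeps optimized ladder-EIT readout about 3.5~dB from a Ramsey benchmark with the same total atom number \cite{Meyer}. The LO can be replaced by additional optical tones \cite{Berweger,BorowkaBias}. Microwave-to-optical converters also preserve the signal phase and can be very efficient, but they use at least three auxiliary drive fields \cite{Han,TuConv,Kumar,BorowkaConv}.

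The closest work uses only the usual two lasers and a static field. RF modulation of a Rydberg dark state was known to generate probe sidebands \cite{Mohapatra,Bason}. Katkov and Zlatanov \cite{KZ} showed that a DC bias which mixes a Rydberg pair closes a loop through a resonant RF transition. They proved that the $n$th probe harmonic is proportional to $e^{in\Phi_S}$, and they built phase and amplitude estimators on this law. Their error laws take the harmonic signal-to-noise ratio as an input, and their response maps and mixing angles are computed numerically with both lasers on resonance. The absolute accuracy of that receiver, and its distance from the best possible accuracy, were left open.

This paper determines both. When the probe is on resonance, the sideband that carries the signal lies $\omega_S$ away from the optical line, so the atoms radiate it weakly. We instead place the \emph{sideband} on the line and let the probe be detuned (Fig.~\ref{fig:concept}). The off-resonant step then only prepares the Rydberg population. The signal leaves the atoms through a resonant path, whose strength can be matched to the optical depth with a small bias.

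\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=0.75cm,>=Latex,font=\scriptsize]
\foreach \sh/\ya/\yb/\ttl in {0/2/1.2/{Line-center tuning},7/2.8/2/{Sideband-resonant tuning}}{
\begin{scope}[xshift=\sh cm]
\draw[thick] (0,0)--(4,0) node[right]{$\ket{1}$};
\draw[thick] (0,2)--(4,2) node[right]{$\ket{2}$};
\draw[thick] (0,5.6)--(4,5.6) node[right]{$\ket{3^{(S)}}$};
\draw[thick] (2.2,4.8)--(4,4.8) node[right]{$\ket{4^{(S)}}$};
\draw[->] (1,0)--(1,\ya) node[pos=0.3,left]{probe};
\draw[->] (1,\ya)--(1,5.6) node[midway,left]{coupling};
\draw[->] (3,5.6)--(3,4.8) node[midway,left]{signal};
\draw[->] (3,4.8)--(3,\yb) node[pos=0.4,right]{coupling};
\draw[->,dashed] (3,\yb)--(3,0) node[midway,right]{sideband};
\node at (2,-0.7) {\ttl};
\end{scope}}
\end{tikzpicture}
\caption{The loop closed by the DC bias. Left: at the tuning of \cite{KZ}, the emitted sideband is off resonance. Right: opposite detunings of the same two lasers make the emission resonant.}
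\label{fig:concept}
\end{figure}

Our contributions are the following.
\begin{enumerate}
\item We prove a lower bound on the joint amplitude and phase error that holds under arbitrary quantum control (Proposition~\ref{prop:bound}).
\item We derive the readout efficiency of the DC-Stark receiver in closed form. At the tuning of \cite{KZ} it is $O(\omega_S^{-2})$ for every mixing angle (Propositions~\ref{prop:eta} and \ref{prop:ceiling}).
\item We give tunings whose efficiency does not fall with $\omega_S$, and show that they attain the lower bound asymptotically (Propositions~\ref{prop:resonant} and \ref{prop:optimal}).
\item We bound the gain and phase errors due to finite signal strength and nonuniform bias (Proposition~\ref{prop:robust}).
\end{enumerate}

Several ingredients come from earlier work. The loop and its phase law are those of \cite{KZ}. Off-resonant pumping is familiar from frequency conversion \cite{TuConv,Ji}. Our single-quadrature bound is a case of known limits for Markovian metrology \cite{DCS,Wan}, and critical coupling is known to saturate such a limit for a lossy cavity \cite{Gorecki}. The two-cell readout uses the phase-conjugate measurement of Cerf and Iblisdir \cite{Cerf}. To our knowledge, the efficiency law, the retuned receiver, and the matching joint bound are new.

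Section~\ref{sec:model} sets up the model, and Section~\ref{sec:limit} states the quantum limit. Sections~\ref{sec:pss} and \ref{sec:readout} derive the efficiency and the estimators, and Section~\ref{sec:design} optimizes the tuning. Sections~\ref{sec:robust} and \ref{sec:examples} treat imperfections and examples, and Sections~\ref{sec:discussion} and \ref{sec:conclusion} close the paper. The longer proofs are in the appendices.

\section{Receiver model and estimation target}
\label{sec:model}

We keep the four levels of \cite{KZ} and add propagation of the probe, which fixes the absolute signal and noise levels. Hamiltonians are in angular-frequency units.

\subsection{Fields, Stark states, and Hamiltonian}

The probe drives $\ket{1}\leftrightarrow\ket{2}$, and the coupling laser drives $\ket{2}\leftrightarrow\ket{3}$. The bias $E_z$ and the signal are parallel and act on the Rydberg pair through $X=\ket{3}\!\bra{4}+\ket{4}\!\bra{3}$. Let $\mu$ be the dipole moment of the pair and $\Delta_{34}>0$ its bare splitting. The Stark states are
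\[
\ket{3^{(S)}}=\cos\theta\ket{3}+\sin\theta\ket{4},\qquad
\ket{4^{(S)}}=\sin\theta\ket{3}-\cos\theta\ket{4},
\]
where $\tan2\theta=2\mu E_z/(\hbar\Delta_{34})$ and $0<\theta<\pi/4$. As in the design study of \cite{KZ}, we treat $\theta$ as a design variable and take the Stark splitting $\Delta_{34}/\cos2\theta$ equal to $\omega_S$.

The unknown is the complex Rabi frequency
\[
u=\Omega_Se^{i\Phi_S},\qquad \Omega_S=\mu A_S/(2\hbar).
\]
In the frame rotating with the lasers,
\begin{align}
H&=-\Delta_p\ket{2}\!\bra{2}+H_R+\big(\Omega\ket{2}\!\bra{1}+\Omega_c\ket{3}\!\bra{2}+\mathrm{H.c.}\big)+W_u(t),\nonumber\\
W_u(t)&=ue^{i\omega_St}B+u^*e^{-i\omega_St}B^\dagger .
\label{eq:H}
\end{align}
Here $\Omega$ is the local probe field including its sidebands, and $\Delta_p,\Delta_c$ are the laser detunings from $\ket{1}\to\ket{2}$ and $\ket{2}\to\ket{3^{(S)}}$. In the Stark basis, $H_R=\diag(\delta,\delta-\omega_S)$ with $\delta=-(\Delta_p+\Delta_c)$. We consider two signal operators:
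\begin{equation}
B=X=\begin{bmatrix}\sin2\theta&-\cos2\theta\\-\cos2\theta&-\sin2\theta\end{bmatrix}
\qquad\text{and}\qquad
B=\begin{bmatrix}0&0\\-\cos2\theta&0\end{bmatrix}.
\label{eq:B}
\end{equation}
The first keeps the counter-rotating and permanent-dipole terms. The second is the approximation of \cite{KZ}, up to a sign. All our results on the DC-Stark receiver hold for both. More generally, we call $B$ a \emph{rotating-wave coupling} if it equals $\ket{4'}\!\bra{3'}$ times a number of modulus at most one, for some orthonormal basis $\{\ket{3'},\ket{4'}\}$ of the pair.

Decay is described by the jump operators $\sqrt{2\gamma}\ket{1}\!\bra{2}$ and
\begin{equation}
L_k=\sqrt{\Gamma}\ket{1}\!\bra{k},\qquad k=3,4 .
\label{eq:jumps}
\end{equation}
We write $\gamma_R=\Gamma/2$. The atoms are stationary and do not interact, and the signal is a prescribed classical field.

\subsection{Weak-probe propagation}

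Let $a=\rho_{21}$, let $\bb$ be the column of coherences between the two Stark states and $\ket{1}$, and let $\vv=\Omega_c(\cos\theta,\sin\theta)^{\mathrm T}$. A cell holds $N$ atoms along $\zeta\in[0,1]$ and has resonant intensity optical depth $2d$. Write $\Omega=g\Ec$ with $g^2=d\gamma/N$, so that $|\Ec|^2$ is the photon flux. To first order in the probe, the Maxwell--Bloch equations are \cite{Gorshkov}
\begin{align}
\dot a&=-(\gamma-i\Delta_p)a-ig\Ec-i\vv^{\mathrm T}\bb,\nonumber\\
\dot\bb&=-\big(\gamma_R+iH_R+iW_u(t)\big)\bb-i\vv a,\nonumber\\
\partial_\zeta\Ec&=-iNga .
\label{eq:MB}
\end{align}
Time is retarded along the probe. The signal phase is then uniform if the cell is small compared with the RF wavelength, or if the signal copropagates with the probe. The coupling laser is undepleted.

All jumps end in $\ket{1}$. To second order in the probe, the excited block of $\rho$ therefore obeys the same equation as $\psi\psi^\dagger$, where $\psi=(a,\bb)$. Hence $\|\bb\|^2$ is the Rydberg population of an atom.

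We allow the light to recirculate in a lossless ring that is resonant with the probe and its sidebands. For a coupler of amplitude reflectivity $r\in[0,1)$,
\begin{equation}
\Ec(0)=r\Ec(1)+\sqrt{1-r^2}\,\Ec_{\mathrm{in}},\qquad
\Ec_{\mathrm{out}}=\sqrt{1-r^2}\,\Ec(1)-r\Ec_{\mathrm{in}},
\label{eq:ring}
\end{equation}
with $\Ec_{\mathrm{in}}$ constant. The ordinary single-pass cell is $r=0$.

\subsection{Estimation target}

The figure of merit is $\MSE=\mathbb{E}|\widehat u-u|^2$ after an observation time $T$. For small errors it equals $\RMSE_{\Omega_S}^2+\Omega_S^2\RMSE_\Phi^2$, so it is proportional to the equal-weight joint cost of \cite{KZ}. We compare receivers at equal $n_R$, the time-averaged mean number of atoms in the Rydberg pair. These are the only atoms on which the signal acts.

\section{Quantum limit on joint phase and amplitude recovery}
\label{sec:limit}

This section bounds the error of every receiver built on the pair. Neither the probe nor the signal is assumed weak.

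A \emph{general receiver} consists of any number of atoms, each subject to $W_u(t)$ and to the decay \eqref{eq:jumps}, together with ancillas of any finite dimension. Its initial state, its other Hamiltonian and Lindblad terms, and its final measurement are arbitrary but independent of $u$. This covers RF LOs, pulse sequences, entangled states, and feedback. An estimate is \emph{locally unbiased} if its mean agrees with the parameter to first order at the true value. With $j$ labeling atoms, define
\[
n_+=\frac1T\int_0^T\sum_j\langle B_j^\dagger B_j\rangle\,dt,\qquad
n_-=\frac1T\int_0^T\sum_j\langle B_jB_j^\dagger\rangle\,dt .
\]

\begin{proposition}[Quantum limit]
\label{prop:bound}
Every locally unbiased estimate produced by a general receiver satisfies
\begin{equation}
\MSE\ge\frac{\Gamma}{T\left(\sqrt{n_+}+\sqrt{n_-}\right)^2}.
\label{eq:general_bound}
\end{equation}
For a rotating-wave coupling, a locally unbiased estimate of any one quadrature of $u$ has variance at least $\Gamma/(4n_RT)$, and
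\begin{equation}
\MSE\ge\frac{\Gamma}{2n_RT}.
\label{eq:limit}
\end{equation}
If in addition only one of $\ket{3'},\ket{4'}$ is populated, then $\MSE\ge\Gamma/(n_RT)$. For the full coupling $B=X$, one has $\MSE\ge\Gamma/(4n_RT)$.
\end{proposition}

The proof is in Appendix~\ref{app:bound}. It expresses $B$ through the jump operators, so that any observable that responds to the signal also collects noise from the decay.

\section{Periodic steady state and exact efficiency law}
\label{sec:pss}

We now return to \eqref{eq:MB} and \eqref{eq:ring}. Appendix~\ref{app:energy} shows that they have a unique periodic solution for every $u$. Write $\Ec_{\mathrm{out}}=\sum_n\beta_n(u)e^{in\omega_St}$. The time-shift argument of \cite{KZ} gives $\beta_n(u)=\beta_n(\Omega_S)e^{in\Phi_S}$.

Set $(u_1,B_1)=(u,B)$ and $(u_{-1},B_{-1})=(u^*,B^\dagger)$. For $n=\pm1$, define the small-signal gain $\kappa_n$ and the \emph{readout efficiency} $\eta_n$ by
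\begin{equation}
\beta_n=\kappa_nu_n+O(|u|^3),\qquad \eta_n\triangleq\frac{\Gamma|\kappa_n|^2}{n_R},
\label{eq:eta_def}
\end{equation}
with $n_R$ evaluated at $u=0$. For each harmonic let
\begin{align}
G_n&=[\gamma_R+i(H_R+n\omega_S)]^{-1}, & \Sigma_n&=\vv^{\mathrm T}G_n\vv,\nonumber\\
\chi_n&=[\gamma+i(n\omega_S-\Delta_p)+\Sigma_n]^{-1}, & \alpha_n&=d\gamma\chi_n .
\label{eq:defs}
\end{align}
The propagation integrals are
\[
I_n=\int_0^1e^{-\alpha_n(1-\zeta)-\alpha_0\zeta}\,d\zeta,\qquad
J=\int_0^1e^{-2\zeta\re\alpha_0}\,d\zeta .
\]

\begin{proposition}[Exact efficiency law]
\label{prop:eta}
For $n=\pm1$, any Hermitian $H_R$, and any $B$ with $\|B\|\le1$, the efficiency is $\eta_n=\edip\,\ebr\,\eprop$. The dipole, branching, and propagation factors are
\begin{gather}
\edip=\frac{|\vv^{\mathrm T}G_nB_nG_0\vv|^2}{\|G_n\vv\|^2\,\|G_0\vv\|^2},\qquad
\ebr=\frac{\re\Sigma_n}{\gamma+\re\Sigma_n},\nonumber\\
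\eprop=\frac{1-r^2}{|1-re^{-\alpha_n}|^2}\cdot\frac{2|I_n|^2\re\alpha_n}{J},
\label{eq:factors}
\end{gather}
and each lies in $[0,1]$.
\end{proposition}

\noindent\textit{Proof.}
The matrix $G_n$ is normal, and $G_n+G_n^\dagger=2\gamma_RG_n^\dagger G_n$. Hence
\begin{equation}
\re\Sigma_n=\gamma_R\|G_n\vv\|^2,\qquad
d\gamma|\chi_n|^2\re\Sigma_n=\ebr\re\alpha_n .
\label{eq:identities}
\end{equation}
At $u=0$, \eqref{eq:MB} gives $\bb_0=-iG_0\vv a_0$, $a_0=-ig\chi_0\Ec_0$, and $\partial_\zeta\Ec_0=-\alpha_0\Ec_0$. With $\Omega_p=g|\Ec_0(0)|$,
\begin{equation}
n_R=N\|\bb_0(0)\|^2J=NJ\,\Omega_p^2|\chi_0|^2\,\frac{\re\Sigma_0}{\gamma_R}.
\label{eq:nR}
\end{equation}
To first order in $u$, harmonic $n$ obeys
\[
\bb_n=-iG_n(\vv a_n+u_nB_n\bb_0),\qquad
a_n=-ig\chi_n\Ec_n-u_n\chi_n\vv^{\mathrm T}G_nB_n\bb_0 .
\]
The field equation becomes
\[
\partial_\zeta\Ec_n=-\alpha_n\Ec_n+iNg\,u_n\chi_n\,\vv^{\mathrm T}G_nB_n\bb_0(0)\,e^{-\alpha_0\zeta}.
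\]
Integrating with $\Ec_n(0)=r\Ec_n(1)$ yields
\begin{equation}
\kappa_n=\frac{i\sqrt{1-r^2}}{1-re^{-\alpha_n}}\;Ng\chi_nI_n\;\vv^{\mathrm T}G_nB_n\bb_0(0).
\label{eq:kappa}
\end{equation}
Substituting \eqref{eq:identities}--\eqref{eq:kappa} and $Ng^2=d\gamma$ into \eqref{eq:eta_def} gives \eqref{eq:factors}.

Clearly $\ebr\le1$. The Cauchy--Schwarz inequality gives $\edip\le1$ and
\begin{equation}
2|I_n|^2\re\alpha_n/J\le1-e^{-2\re\alpha_n}.
\label{eq:CS}
\end{equation}
Finally, $(1-r^2)(1-t^2)\le(1-rt)^2$ with $t=e^{-\re\alpha_n}$ gives $\eprop\le1$. \hfill$\square$

\section{Optical readout and error laws}
\label{sec:readout}

The efficiency determines the estimation error directly. In the weak-probe limit the collective coherences are bosonic modes, and \eqref{eq:MB} describes a passive linear network whose reservoirs are in vacuum \cite{Gorshkov}. A coherent probe therefore leaves every output harmonic in a coherent state. We assume ideal detectors and take $T$ long compared with the settling time. Heterodyne detection then measures $\beta_n$ with circular Gaussian noise of variance $1/T$. Homodyne detection measures one quadrature with variance $1/(4T)$.

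\subsection{One cell}

Dividing the heterodyne record of $\beta_1$ by $\kappa_1$ gives an estimate that is locally unbiased at $u=0$, with
\begin{equation}
\MSE_{\mathrm{one}}=\frac{1}{|\kappa_1|^2T}=\frac{\Gamma}{\eta_1n_RT}.
\label{eq:one}
\end{equation}
Thus the harmonic signal-to-noise ratio, a free parameter in \cite{KZ}, equals $\eta_1n_RT\Omega_S^2/\Gamma$.

\begin{remark}
The transmitted probe can serve as the optical reference. The photocount rate has the component $(\beta_0^*\kappa_1+\beta_0\kappa_{-1}^*)u$ at $\omega_S$, with shot-noise variance $|\beta_0|^2/T$. One fast photodiode therefore gives \eqref{eq:one} whenever $|\kappa_{-1}|\ll|\kappa_1|$. For the $n=1$ tuning introduced below, \eqref{eq:kappa} gives $\kappa_{-1}/\kappa_1=O(\omega_S^{-2})$.
\end{remark}

\subsection{Two cells}

Let one cell supply $\kappa_1u$ and a second supply $\kappa_{-1}u^*$. Choose the probe powers and output phases so that both gains equal a real number $\kappa$. The total excitation number is then $n_R=2\Gamma\kappa^2/\eta$, where $\eta$ is the harmonic mean of the two efficiencies.

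Outside the cells, shift the two sidebands to a common frequency and combine them on a balanced beam splitter, as in \cite{Cerf}. The outputs are $\sqrt2\kappa\re u$ and $i\sqrt2\kappa\im u$. Homodyne detection at each port gives the corresponding quadrature of $u$ with variance $1/(8\kappa^2T)$, so
\begin{equation}
\MSE_{\mathrm{two}}=\frac{\Gamma}{2\eta\,n_RT}.
\label{eq:two}
\end{equation}
Each atom still sees only one probe, one coupling laser, the bias, and the signal.

In either arrangement, set $\widehat\Phi_S=\arg\widehat u$ and $\widehat A_S=2\hbar|\widehat u|/\mu$. The noise is circular, so linearization for $\MSE\ll\Omega_S^2$ gives
\begin{equation}
\RMSE_\Phi\approx\frac{\RMSE_{A_S}}{A_S}\approx\frac{\sqrt{\MSE/2}}{\Omega_S}.
\label{eq:rmse}
\end{equation}

\section{Laser-tuning and mixing-angle design criteria}
\label{sec:design}

By \eqref{eq:rmse}, weak-signal phase and amplitude recovery are both optimized by maximizing the efficiency. Assume $\Omega_c<\omega_S$ and define
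\begin{equation}
\widetilde\omega=\omega_S-\frac{\Omega_c^2}{\omega_S},\qquad
\lambda=\frac{d\gamma}{\widetilde\omega},\qquad
x=\frac{\gamma_R^2}{\gamma_R^2+\omega_S^2}.
\label{eq:small}
\end{equation}
For a microwave carrier and moderate optical depth, both $\lambda$ and $x$ are small. Write $c=\cos\theta$ and $s=\sin\theta$. For $\delta=0$ and $n=1$, Appendix~\ref{app:elements} shows that
\begin{align}
\re\Sigma_0&=\frac{\Omega_c^2(c^2+xs^2)}{\gamma_R}, & 0&\le\im\Sigma_0\le\frac{\Omega_c^2s^2}{\omega_S},\nonumber\\
\re\Sigma_1&=\frac{\Omega_c^2(s^2+xc^2)}{\gamma_R}, & 0&\le-\im\Sigma_1\le\frac{\Omega_c^2c^2}{\omega_S},
\label{eq:Sigma}
\end{align}
and
\begin{equation}
\edip=\frac{s^2c^2Q}{(c^2+xs^2)(s^2+xc^2)}=\frac{Q}{(1-x)^2+4x/\sin^22\theta}.
\label{eq:edip}
\end{equation}
For both operators in \eqref{eq:B}, the number $Q$ satisfies $(1-x)^2\cos^22\theta\le Q\le\cos^22\theta+4x$.

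\subsection{Line-center tuning}

The operating point of \cite{KZ} has $\Delta_p=\Delta_c=0$.

\begin{proposition}[Efficiency ceiling at line center]
\label{prop:ceiling}
If $\Delta_p=\Delta_c=0$, then for every mixing angle
\begin{equation}
\eta_1\le\frac{1+r}{1-r}\,\min\left\{\lambda,\;\Big(\frac{4}{27}+4x\Big)\frac{d\gamma\,\Omega_c^2}{\gamma_R\,\widetilde\omega^2}\right\}.
\label{eq:ceiling}
\end{equation}
\end{proposition}

\noindent\textit{Proof.}
By \eqref{eq:CS}, $\eprop\le2\re\alpha_1\,(1+r)/(1-r)$. By \eqref{eq:Sigma}, $\im(\chi_1^{-1})\ge\widetilde\omega$. Hence $\re\chi_1\le1/(2\widetilde\omega)$ and $2\re\alpha_1\le\lambda$, which proves the first bound.

For the second, \eqref{eq:identities} gives $2\ebr\re\alpha_1\le2d\gamma\re\Sigma_1/\widetilde\omega^2$. Equations \eqref{eq:Sigma} and \eqref{eq:edip} give
\[
\edip\re\Sigma_1\le\frac{\Omega_c^2}{\gamma_R}\,s^2\big[(1-2s^2)^2+4x\big]\le\frac{\Omega_c^2}{\gamma_R}\Big(\frac{2}{27}+2x\Big),
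\]
because $s^2(1-2s^2)^2$ has maximum $2/27$ on $0\le s^2\le1/2$. \hfill$\square$

\subsection{Sideband-resonant tuning}

For $n=\pm1$, choose the laser frequencies so that
\begin{equation}
\delta=\frac{1-n}{2}\,\omega_S,\qquad \Delta_p=n\omega_S+\im\Sigma_n .
\label{eq:tuning}
\end{equation}
The prescription is explicit, since $\Sigma_n$ depends on the laser frequencies only through $\delta$. Apart from the small light shift $\im\Sigma_n$, the choice $n=1$ means $\Delta_p=-\Delta_c=\omega_S$. It populates $\ket{3^{(S)}}$ and reads out $\ket{4^{(S)}}$. The mirrored choice $n=-1$ exchanges these roles.

\begin{proposition}[Efficiency without a carrier penalty]
\label{prop:resonant}
Use the tuning \eqref{eq:tuning}, assume $\lambda<1$, and let $\alpha=d\gamma/(\gamma+\re\Sigma_n)$. Then
\begin{equation}
\eta_n\ge\frac{(1-\lambda)^2(1-x)^2}{1+4x/\sin^22\theta}\;\cos^2(2\theta)\,\Big(1-\frac{\alpha}{d}\Big)F(\alpha),
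\label{eq:resonant}
\end{equation}
where
\[
F(\alpha)=\frac{2(1-e^{-\alpha})^2}{\alpha}\quad\text{if } r=0,\qquad
F(\alpha)=\frac{\tanh(\alpha/2)}{\alpha/2}\quad\text{if } r=e^{-\alpha}.
\]
\end{proposition}

\noindent\textit{Proof.}
The matrices $(G_0,G_{-1})$ of the mirrored tuning equal the matrices $(G_1,G_0)$ of the $n=1$ tuning. They are diagonal and $B$ is real, so transposition shows that \eqref{eq:edip} holds for both tunings. Thus
\[
\edip\ge\frac{(1-x)^2\cos^22\theta}{1+4x/\sin^22\theta}.
\]
The tuning makes $\chi_n$ real, so $\alpha_n=\alpha$ and $\ebr=1-\alpha/d$.

By \eqref{eq:Sigma},
\[
|\im(\chi_0^{-1})|=|n\omega_S+\im\Sigma_n-\im\Sigma_0|\ge\widetilde\omega ,
\]
and hence $|\alpha_0|\le\lambda$. Since $\re\alpha_0\ge0$, we have $J\le1$ and $|e^{-\alpha_0\zeta}-1|\le\lambda$. Therefore $|I_n|\ge(1-\lambda)(1-e^{-\alpha})/\alpha$. The ring factor in \eqref{eq:factors} equals $1$ for $r=0$ and $1/(1-e^{-2\alpha})$ for $r=e^{-\alpha}$. In both cases $\eprop\ge(1-\lambda)^2F(\alpha)$. \hfill$\square$

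The first fraction in \eqref{eq:resonant} tends to one as $\omega_S\to\infty$. In a single pass, $F$ has maximum $0.81$ at $\alpha\approx1.26$. For $n=1$ and negligible $x$, a chosen $\alpha<d$ is obtained at
\begin{equation}
\sin^2\theta=\Big(\frac{d}{\alpha}-1\Big)\frac{\gamma\gamma_R}{\Omega_c^2}.
\label{eq:angle}
\end{equation}
This is the mixing-angle rule for the retuned receiver. A stronger coupling laser allows a smaller bias, and the loss factor $\cos^22\theta$ then approaches one.

\subsection{Attaining the quantum limit}

\begin{proposition}[Optimality of LO-free reception]
\label{prop:optimal}
Fix $\gamma,\Gamma,d>0$ and $\varepsilon>0$. There are a mixing angle, a reflectivity, and coupling strengths such that, for all sufficiently large $\omega_S$, the weak-probe, weak-signal errors \eqref{eq:one} and \eqref{eq:two} satisfy
\begin{equation}
\MSE_{\mathrm{two}}\le(1+\varepsilon)\frac{\Gamma}{2n_RT},\qquad
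\MSE_{\mathrm{one}}\le(1+\varepsilon)\frac{\Gamma}{n_RT}.
\label{eq:optimal}
\end{equation}
Within the factor $1+\varepsilon$, the two-cell receiver is therefore optimal among all general receivers with a rotating-wave coupling. The one-cell receiver is optimal among those that populate a single Rydberg level.
\end{proposition}

\noindent\textit{Proof.}
Take $r=e^{-\alpha}$, and choose $\alpha$ and $\theta$ so small that
\[
\cos^2(2\theta)\Big(1-\frac{\alpha}{d}\Big)\frac{\tanh(\alpha/2)}{\alpha/2}>\frac{1}{1+\varepsilon}.
\]
Tune the two cells by \eqref{eq:tuning} with $n=1$ and $n=-1$. In each cell, choose $\Omega_c$ so that $\re\Sigma_n=\gamma(d/\alpha-1)$. By \eqref{eq:Sigma}, these values of $\Omega_c$ stay bounded as $\omega_S\to\infty$, so $\lambda\to0$ and $x\to0$. Proposition~\ref{prop:resonant} gives $\eta_{\pm1}\ge1/(1+\varepsilon)$ for large $\omega_S$, which proves \eqref{eq:optimal}. The matching lower bounds are in Proposition~\ref{prop:bound}. \hfill$\square$

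\begin{remark}[Comparison with superheterodyne reception]
\label{rem:superhet}
Proposition~\ref{prop:eta} also covers the fully resonant superheterodyne receiver \cite{Jing}. Set $\theta=0$, $\Delta_p=0$, $H_R=\Omega_LX$, and $B=\ket{4}\!\bra{3}$, where $\Omega_L$ is the LO coupling. Replace $\omega_S$ by a beat frequency that tends to zero. Then $G_n\vv\propto(\gamma_R,-i\Omega_L)^{\mathrm T}$, and
\[
\edip=\frac{\gamma_R^2\Omega_L^2}{(\gamma_R^2+\Omega_L^2)^2}\le\frac14 .
\]
In a single pass, $\eprop=y^2/(e^y-1)\le0.648$ with $y=2\alpha_0$. The two coherent sidebands carry quantum Fisher information $4T(|\kappa_1|^2+|\kappa_{-1}|^2)$ about each quadrature. The quantum Cram\'er--Rao bound gives $\MSE\ge1.54\,\Gamma/(n_RT)$ for every LO strength and optical depth. The single-pass LO-free receiver approaches $1.23\,\Gamma/(n_RT)$ with one cell and $0.61\,\Gamma/(n_RT)$ with two.
\end{remark}

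\section{Finite-signal and nonuniform-bias effects}
\label{sec:robust}

The preceding results use the small-signal gain at uniform bias. We now bound the departures from it. Both bounds concern the complex gain, so they control amplitude and phase errors together.

Let each atom see a static bias $E_z(1+\epsilon)$, where $\epsilon$ has any spatial profile with $|\epsilon|\le\epsilon_m<1$. As in the quasistatic model of \cite{KZ}, the local coherences add linearly: in the field equation of \eqref{eq:MB}, $a$ is replaced by its average over the atoms at $\zeta$. Let $\kappa_n'$ be the resulting gain, and define
\begin{equation}
\theta_m=\frac{\epsilon_m}{2}\tan2\theta,\qquad
\nu=\frac{\omega_S\sin^22\theta}{\Gamma}\Big(\epsilon_m+\frac{\epsilon_m^2}{2}\Big)+\frac{\Omega_c\theta_m}{\sqrt{\gamma\gamma_R}} .
\label{eq:nu}
\end{equation}

\begin{proposition}[Gain-error bounds]
\label{prop:robust}
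Let $n=\pm1$, and take any tuning with $\eta_n>0$. Under uniform bias, every $u\ne0$ satisfies
\begin{equation}
\left|\frac{\beta_n(u)}{\kappa_nu_n}-1\right|\le\frac{8}{\sqrt{\eta_n}}\,\frac{\Omega_S^2}{\gamma_R^2}.
\label{eq:nonlinear}
\end{equation}
Under nonuniform bias,
\begin{equation}
\left|\frac{\kappa_n'}{\kappa_n}-1\right|\le2(\nu+\theta_m)\sqrt{\frac{1+\gamma/\re\Sigma_0}{\eta_n}} .
\label{eq:nonuniform}
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:energy}. By \eqref{eq:nonlinear}, one complex calibration constant suffices for $\Omega_S\ll\gamma_R$ when $\eta_n$ is of order one. The first term of $\nu$ is the spread of the Stark levels relative to their width. It scales as $\sin^22\theta$, so the small angles given by \eqref{eq:angle} also reduce this spread.

\section{Worked examples}
\label{sec:examples}

Table~\ref{tab:examples} evaluates the closed-form bounds for one single-pass cell; no simulation is involved. We take $\gamma/2\pi=3$~MHz, $\gamma_R/2\pi=0.1$~MHz, $d=10$, and $\alpha=10/9$, for which $(1-\alpha/d)F(\alpha)=0.720$.

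The line-center ceiling holds for every $\theta$ and for every $\Omega_c$ up to the listed value. The comparison at equal probe power uses $|\kappa_1|^2=\eta_1n_R/\Gamma$ and \eqref{eq:nR}. At line center, $|\chi_0|\le1/\re\Sigma_0$ gives $n_R\le2N\Omega_p^2/\Omega_c^2$. At the new tuning, $J\ge1-\lambda$.

\begin{table}[t]
\centering
\caption{Closed-form comparison of the two tunings}
\label{tab:examples}
\begin{tabular}{lcc}
\toprule
Carrier $\omega_S/2\pi$ & 3 GHz & 10 GHz\\
Coupling $\Omega_c/2\pi$ & 30 MHz & 15 MHz\\
\midrule
Line-center efficiency, \eqref{eq:ceiling} & $\le4.5\times10^{-3}$ & $\le1.01\times10^{-4}$\\
Sideband-resonant efficiency, \eqref{eq:resonant} & $\ge0.69$ & $\ge0.68$\\
Mixing angle, \eqref{eq:angle} & 0.052 rad & 0.103 rad\\
MSE reduction at equal $n_R$ & $\ge21$ dB & $\ge38$ dB\\
MSE reduction at equal $N$ and probe power & $\ge18$ dB & $\ge22$ dB\\
$\Omega_p/2\pi$ for a 1\% Rydberg fraction & 3.2 MHz & 6.9 MHz\\
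$\epsilon_m$ sufficient for a gain error below 10\%, \eqref{eq:nonuniform} & $2.5\times10^{-4}$ & $1.9\times10^{-5}$\\
\bottomrule
\end{tabular}
\end{table}

In both examples $\MSE_{\mathrm{one}}\le1.48\,\Gamma/(n_RT)$, which is already below the single-pass superheterodyne floor of Remark~\ref{rem:superhet}. At equal fractional nonuniformity, the Stark-level spread is 76 and 19 times smaller, respectively, than at the angle $0.56$~rad used in \cite{KZ}. The bias tolerance guaranteed by \eqref{eq:nonuniform} is nevertheless tight.

\section{Discussion}
\label{sec:discussion}

Within the model, giving up the RF LO costs no weak-signal accuracy per Rydberg excitation at large carrier frequency. The low efficiency of the line-center receiver comes from placing its one off-resonant step after the signal interaction. Moving that step before the interaction requires only new laser frequencies and a smaller bias.

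The optimality statement has three qualifications. First, it counts Rydberg excitations. The weak-probe receiver keeps most atoms in the ground state, so we do not claim optimality at fixed total atom number, which is the benchmark of \cite{Meyer}. Second, the bounds match for rotating-wave couplings. If controls fast enough to exploit the counter-rotating terms are allowed, Proposition~\ref{prop:bound} leaves a gap of a factor of two. Third, the lower bound needs both Rydberg states to decay to a common level. If their decay products are distinguishable, error correction may evade it \cite{Zhou}.

Our dissipator is simpler than that of \cite{KZ}, which has two Rydberg decay rates, decay into $\ket{2}$, and weak dephasing. The choice between $\ket{1}$ and $\ket{2}$ as the final level affects neither the gain \eqref{eq:kappa} nor Proposition~\ref{prop:bound}. Added dephasing and Doppler shifts leave the lower bound valid, but the efficiencies above do not include them. Thermal RF noise, further Stark states, and the choice of atomic species are also outside the analysis.

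The new tuning has practical costs. At large $\omega_S$, the probe power needed for a given $n_R$ grows as $\omega_S^2$. The guaranteed linear range is $\Omega_S\ll\gamma_R$, and stronger signals call for response-map inversion as in \cite{KZ}. The mirrored cell is pumped through the weak optical leg, so it needs much more probe power and leaves the weak-probe regime at a smaller Rydberg fraction. Its main role here is to show that \eqref{eq:limit} is tight. The single cell is the natural first implementation.

\section{Conclusion}
\label{sec:conclusion}

For a Rydberg pair with a common decay level and a rotating-wave signal coupling, the mean-square error of joint amplitude and phase recovery is at least $\Gamma/(2n_RT)$. A DC-Stark receiver without an RF LO attains this value for weak signals in the limit of a weak probe and a large carrier frequency. With its lasers at line center, the same receiver has an efficiency of order $\omega_S^{-2}$. Tuning the emitted sideband to resonance and matching the bias to the optical depth removes this loss.

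\appendices

\section{Proof of the quantum limit}
\label{app:bound}

We combine a non-Hermitian estimator operator, as in \cite{YuenLax}, with Lindblad's dissipation function \cite{Lindblad}. Expectations refer to the state $\rho(t)$ at the true value of $u$, and $\|Y\|_\rho^2=\langle Y^\dagger Y\rangle$.

\subsection{Noise collected by the estimator}

Let $M(dz)$ be the final measurement, with outcome $z=\widehat u$, and put $A(T)=\int(z-u)M(dz)$. Expanding
\[
\int\big(z-u-A(T)\big)^\dagger M(dz)\big(z-u-A(T)\big)\ge0
\]
gives $\|A(T)\|_\rho^2\le\MSE$. The same argument for $z^*$ gives $\|A(T)^\dagger\|_\rho^2\le\MSE$.

Let $\mathcal L^\dagger$ be the Heisenberg generator of the whole receiver. Evolve $A$ backward by $\dot A=-\mathcal L^\dagger A$. Direct expansion gives
\[
\mathcal L^\dagger(A^\dagger A)-(\mathcal L^\dagger A^\dagger)A-A^\dagger(\mathcal L^\dagger A)=\sum_L[L,A]^\dagger[L,A],
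\]
where the sum runs over all jump operators. All Hamiltonian terms cancel. The expectation of the left side is $d\|A\|_\rho^2/dt$. Integrate over $[0,T]$, use $\|A(0)\|_\rho^2\ge0$, and keep only the jumps \eqref{eq:jumps} of each atom $j$. Doing the same for $A^\dagger$, we obtain
\begin{equation}
\int_0^T\sum_{j,k}\|[L_{jk},A]\|_\rho^2\,dt\le\MSE,\qquad
\int_0^T\sum_{j,k}\|[L_{jk},A^\dagger]\|_\rho^2\,dt\le\MSE .
\label{eq:noise}
\end{equation}

\subsection{Response to the signal}

Local unbiasedness requires $\partial_u\mathbb E\widehat u=1$, where $\partial_u$ is the Wirtinger derivative. Duhamel's formula turns this into
\begin{equation}
1=i\int_0^T\sum_j\langle[Y_j,A]\rangle\,dt,\qquad Y=e^{i\omega_St}B .
\label{eq:response}
\end{equation}
Any operator on the pair can be written as $Y=\Gamma^{-1}\sum_{k,l}Y_{kl}L_k^\dagger L_l$. Moreover, $\sum_kY_{kl}L_k^\dagger=YL_l^\dagger$ and $\sum_lY_{kl}L_l=L_kY$. The product rule for commutators then gives
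\[
[Y,A]=\frac1\Gamma\sum_k\Big((L_kY^\dagger)^\dagger[L_k,A]-[L_k,A^\dagger]^\dagger L_kY\Big).
\]
We also have $\sum_k\|L_kY\|_\rho^2=\Gamma\langle Y^\dagger Y\rangle$ and $\sum_k\|L_kY^\dagger\|_\rho^2=\Gamma\langle YY^\dagger\rangle$. Apply the Cauchy--Schwarz inequality to each of the two terms in \eqref{eq:response}, jointly over $j$, $k$, and $t$. With \eqref{eq:noise}, this yields
\[
1\le\sqrt{\frac{T\,\MSE}{\Gamma}}\left(\sqrt{n_-}+\sqrt{n_+}\right),
\]
which is \eqref{eq:general_bound}.

\subsection{Special cases}

For a rotating-wave coupling, $n_+$ and $n_-$ are at most the mean numbers of atoms in $\ket{3'}$ and $\ket{4'}$. Thus $(\sqrt{n_+}+\sqrt{n_-})^2$ is at most $2n_R$ in general, and at most $n_R$ if one level is empty. For $B=X$, we have $n_\pm=n_R$.

For the quadrature of $u$ along $e^{i\phi}$, repeat the argument with a real estimate and $Y=e^{i(\omega_St+\phi)}B+\mathrm{H.c.}$ A rotating-wave coupling has $B^2=0$, so $Y^2=B^\dagger B+BB^\dagger$. Both $n_+$ and $n_-$ are then replaced by $n_++n_-\le n_R$, and the variance is at least $\Gamma/(4n_RT)$. \hfill$\square$

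\section{Matrix elements in the Stark basis}
\label{app:elements}

Let $\xi=\gamma_R/(\gamma_R+i\omega_S)$. Then
\[
\re\xi=|\xi|^2=x,\qquad(\im\xi)^2=x(1-x),\qquad0\le-\im\xi\le\gamma_R/\omega_S .
\]
For $\delta=0$,
\[
G_0\vv=\frac{\Omega_c}{\gamma_R}(c,\;\xi^*s)^{\mathrm T},\qquad
G_1\vv=\frac{\Omega_c}{\gamma_R}(\xi c,\;s)^{\mathrm T}.
\]
Multiplying by $\vv^{\mathrm T}$ gives \eqref{eq:Sigma}.

Define $Q$ by $|\vv^{\mathrm T}G_1BG_0\vv|^2=(\Omega_c/\gamma_R)^4s^2c^2Q$. The rotating-wave operator in \eqref{eq:B} gives $Q=\cos^22\theta$. For $B=X$,
\begin{align*}
(\xi c,\;s)\,X\,(c,\;\xi^*s)^{\mathrm T}
&=(\xi c^2-\xi^*s^2)\sin2\theta-(1+x)\,sc\cos2\theta\\
&=sc\,\big[-(1-x)\cos2\theta+2i\im\xi\big],
\end{align*}
so $Q=(1-x)^2\cos^22\theta+4x(1-x)$. Both values satisfy the stated bounds. The identity $(c^2+xs^2)(s^2+xc^2)=s^2c^2(1-x)^2+x$ completes \eqref{eq:edip}.

\section{Energy balance and gain-error bounds}
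\label{app:energy}

\subsection{Energy balance and uniqueness}

Allow each atom its own periodic Hermitian matrix $h(t)$ and a periodic forcing $\ff$. With $D=\diag(\gamma,\gamma_R,\gamma_R)$, the atomic equations in \eqref{eq:MB} take the form
\[
\dot\psi=-(D+ih)\psi-ig\Ec\,(1,0,0)^{\mathrm T}+\ff .
\]
Let an overbar denote the average over atoms. The field equation and \eqref{eq:ring} give
\begin{equation}
N\frac{d}{dt}\overline{\psi^\dagger\psi}+|\Ec_{\mathrm{out}}|^2-|\Ec_{\mathrm{in}}|^2
=-2N\,\overline{\psi^\dagger D\psi}+2N\re\overline{\psi^\dagger\ff}.
\label{eq:balance}
\end{equation}
Since $r<1$, the field is a bounded linear function of $a$ and $\Ec_{\mathrm{in}}$. By \eqref{eq:balance}, the difference of two solutions decays at rate at least $\min(\gamma,\gamma_R)$. The map over one period is therefore a contraction, and there is exactly one periodic solution.

Let $\|\psi\|_D^2$ and $\|\ff\|_*^2$ be the period averages of $N\overline{\psi^\dagger D\psi}$ and $N\overline{\ff^\dagger D^{-1}\ff}$. For the periodic solution with $\Ec_{\mathrm{in}}=0$, averaging \eqref{eq:balance} gives
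\[
\sum_n|\beta_n|^2+2\|\psi\|_D^2\le2\|\psi\|_D\|\ff\|_* .
\]
Consequently
\begin{equation}
\|\psi\|_D\le\|\ff\|_*,\qquad|\beta_n|\le\|\ff\|_*/\sqrt2 .
\label{eq:passive}
\end{equation}
We call this solution the response to $\ff$. For an operator $Y$ on the Rydberg pair, $\|Y\psi\|_*\le\|Y\|\,\|\psi\|_D/\gamma_R$.

\subsection{Finite signal}

Let $\psi^{(0)}$ be the solution at $u=0$. For $k=1,2$, let $\psi^{(k)}$ be the response of the $u=0$ system to $-iW_u\psi^{(k-1)}$. The remainder $\psi-\psi^{(0)}-\psi^{(1)}-\psi^{(2)}$ is exactly the response of the full system to $-iW_u\psi^{(2)}$.

The terms $\psi^{(0)}$ and $\psi^{(2)}$ contain only even harmonics, and $\psi^{(1)}$ produces the output $\kappa_nu_n$. Since $\|W_u\|\le2\Omega_S$, we have $\|W_u\psi^{(0)}\|_*\le2\Omega_S\sqrt{n_R/\gamma_R}$. Three applications of \eqref{eq:passive} give
\[
|\beta_n-\kappa_nu_n|\le\frac{(2\Omega_S)^3}{\gamma_R^2}\sqrt{\frac{n_R}{\Gamma}} .
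\]
Dividing by $|\kappa_nu_n|=\Omega_S\sqrt{\eta_nn_R/\Gamma}$ proves \eqref{eq:nonlinear}.

\subsection{Nonuniform bias}

Describe each atom in its own Stark basis, which leaves $D$ unchanged. Its splitting is
\[
\omega(\epsilon)=\omega_S\sqrt{1+(2\epsilon+\epsilon^2)\sin^22\theta}.
\]
Convexity of $\omega(\epsilon)$ and the inequality $\sqrt{1+y}\le1+y/2$ give
\[
\epsilon\le\frac{\omega(\epsilon)-\omega_S}{\omega_S\sin^22\theta}\le\epsilon+\frac{\epsilon^2}{2}.
\]
Each Stark level moves by half the change in the splitting. The mixing angle changes by at most $\theta_m$, because $\arctan$ has Lipschitz constant one. Hence $\vv$ changes by at most $\Omega_c\theta_m$ in norm, and $B$ by at most $2\theta_m$. The change $\Delta h$ in the static Hamiltonian therefore obeys $\|\Delta h\,\psi\|_*\le\nu\|\psi\|_D$.

Mark the nonuniform system by primes. The difference $\psi'^{(0)}-\psi^{(0)}$ is its response to $-i\Delta h\,\psi^{(0)}$, so this difference has norm at most $\nu\|\psi^{(0)}\|_D$.

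Let $\varphi$ be the response of the uniform system to $-ie^{in\omega_St}B_n\psi^{(0)}$. Its output is $\kappa_n$, and $\|\varphi\|_D\le\|\psi^{(0)}\|_D/\gamma_R$. Define $\varphi'$ in the same way. Then $\varphi'-\varphi$ is the response of the nonuniform system to
\[
-ie^{in\omega_St}\Big[B_n'\big(\psi'^{(0)}-\psi^{(0)}\big)+(B_n'-B_n)\psi^{(0)}\Big]-i\Delta h\,\varphi .
\]
The three terms have norms at most $\nu$, $2\theta_m$, and $\nu$ times $\|\psi^{(0)}\|_D/\gamma_R$. By \eqref{eq:identities}, $\gamma_R\|\bb_0\|^2=|a_0|^2\re\Sigma_0$, so
\[
\|\psi^{(0)}\|_D^2=\gamma_Rn_R\,(1+\gamma/\re\Sigma_0).
\]
Equation \eqref{eq:passive} now gives
\[
|\kappa_n'-\kappa_n|\le2(\nu+\theta_m)\sqrt{(1+\gamma/\re\Sigma_0)\,n_R/\Gamma}.
\]
Dividing by $|\kappa_n|$ proves \eqref{eq:nonuniform}. \hfill$\square$

\end{document}
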